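\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Quantitative Kakutani Dichotomy]
{Quantitative Kakutani Dichotomy on Free States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The norm distance between two quasi-free states of a CAR or CCR algebra is determined,
up to universal constant factors, by an explicit function of their covariances, which also
decides between quasi-equivalence and disjointness. For CCR algebras, shifts are allowed,
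and the dichotomy is shown to persist on every translation-invariant subalgebra.
\end{abstract}
\maketitle

\section{Introduction}
By Kakutani's theorem \cite{Ka}, two infinite products of equivalent probability measures are
either equivalent or singular. Its counterpart for quasi-free states came in two steps.
Hilbert--Schmidt criteria for quasi-equivalence were found in \cite{PS}, \cite{Ar} and \cite{AY}
(see \cite{CCS} for a recent proof in the CCR case), and Matsui and Yamagami \cite{MY} proved that
states which fail these criteria are disjoint. Disjoint states are at norm distance $2$.
These results do not tell how far apart two quasi-equivalent states are.

For classical Gaussian measures the distance is known up to universal constants \cite{DMR}.
The same has recently been achieved for product measures \cite{AKVZ}, \cite{Sm} and for finite
products of density matrices \cite{HMNW}. Two quasi-free states, however, need not factor over a
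common decomposition, and the estimates known to us for general mixed states do not match.
The distance has been bounded from above by trace norms of the difference of covariances
\cite{BMEL}, \cite{BMMTL}, \cite{BMEM} and through transition probabilities \cite{Ho}.
For $n$ bosonic modes, it lies between a constant and a constant times $\sqrt n$ times the total
variation distance of the Wigner functions \cite{Ch}. See \cite{Me} for a survey.

Here we obtain matching bounds, with no restriction on the dimension or on the states.
Prolong the segment from a covariance $S$ through a covariance $T$ and put
\[
\Lambda=\sup\bigl\{\lambda\ge0:\ \|(S+\lambda(T-S))^{[1/2]}-S^{1/2}\|_2\le1\bigr\},
\]
where $A^{[1/2]}=\sqrt{A_+}-\sqrt{A_-}$ is the signed square root and $\|\cdot\|_2$ is the
Hilbert--Schmidt norm. In the CCR case the forms are read as operators relative to $S+\ov S$,
and $\Lambda=0$ if $T+\ov T$ is not equivalent to this inner product.
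We prove the following for both CAR and CCR algebras
(Theorems~\ref{CAR} and~\ref{CCR}).
\begin{enumerate}
\item The states $\varphi_S$ and $\varphi_T$ are quasi-equivalent if $\Lambda>0$ and disjoint if
$\Lambda=0$.
\item In every case
\[
\frac{1}{250\,(1+\Lambda)}\le\|\varphi_S-\varphi_T\|\le\frac{180}{1+\Lambda}.
\]
\end{enumerate}
The dichotomy of \cite{MY} is contained in (1) and is not used in the proof.
The new point is (2).

In the case of CCR algebras, both statements hold for shifted states once a term for the shift
is added in the definition of $\Lambda$. We also show that the dichotomy remains true on any
translation-invariant subalgebra, for instance on a noncommutative torus (Theorem~\ref{SUB}).

\section{Preliminaries}
Our notation follows \cite{MY}. Inner products are linear in the second variable.
The trace norm $\|\cdot\|_1$ and the Hilbert--Schmidt norm $\|\cdot\|_2$ may take the value $\infty$.
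We write $f\asymp g$ if each side is at most a universal multiple of the other.
A bar denotes complex conjugation on the complexification $V^\C$ of a real vector space $V$.

Two states of a C*-algebra are disjoint if their GNS representations have no non-zero intertwiner.
The transition probability $\tau=(\varphi^{1/2}|\psi^{1/2})$ is the inner product of their
representing vectors in the positive cone of the standard form. By \cite[Lemma 2.10]{Ha},
\begin{equation}\label{tp}
1-\tau\le\tfrac12\|\varphi-\psi\|\le\sqrt{1-\tau^2}.
\end{equation}

The CAR algebra $C(V)$ of a real Hilbert space $V$ is generated by self-adjoint elements $x\in V$,
depending linearly on $x$, with $xy+yx=(x,y)1$. A covariance operator is a positive operator $S$ on
$V^\C$ with $S+\ov S=I$. The quasi-free state $\varphi_S$ is the even state with
$\varphi_S(xy)=(x,Sy)$ whose higher moments are given by the Wick formula, a signed sum over pairings.

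Let $\sigma$ be an alternating form, possibly degenerate, on a real vector space $V$.
The CCR algebra $C(V,\sigma)$ is the universal C*-algebra of unitaries $e^{ix}$ with
$e^{ix}e^{iy}=e^{-i\sigma(x,y)/2}e^{i(x+y)}$. A covariance form is a positive sesquilinear form $S$
on $V^\C$ with $S-\ov S=i\sigma$, and $\varphi_S(e^{ix})=e^{-S(x,x)/2}$.
In the GNS representation, $x$ also stands for the self-adjoint generator of $\{e^{iux}\}_{u\in\R}$.
Then $\varphi_S(xy)=S(x,y)$, and the Wick formula holds without signs.
For both algebras the cyclic vector is denoted by $\Omega_S$. The vectors $p\,\Omega_S$, with $p$ a
polynomial in elements of $V$, are dense.

A linear functional $m:V\to\R$ defines the \textbf{translation}
$\alpha_m(e^{ix})=e^{im(x)}e^{ix}$ of $C(V,\sigma)$ and the \textbf{coherent state}
$\varphi_{S,m}=\varphi_S\circ\alpha_m$ (cf.~\cite{Y2}).
Let $V_S$ be the real Hilbert space obtained from $(V,S+\ov S)$ by separation and completion, and let
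$\|m\|_S\in[0,\infty]$ be the dual norm of $m$.

To treat the two algebras together, we call $(S,T)$ a \textbf{normalized pair} on a real Hilbert
space $V$ in either of the following cases.
\begin{itemize}
\item[(CAR)] $S$ and $T$ are covariance operators. We put $\eps=-1$.
\item[(CCR)] $S$ and $T$ are covariance forms for the same $\sigma$. They are given by bounded
operators on $V^\C$, denoted by the same letters, with $S+\ov S=I$ and $T+\ov T$ invertible.
We put $\eps=1$.
\end{itemize}
In both cases $D=T-S$ satisfies $\ov D=\eps D$. The pairs $(S,S+tD)$ with $0\le t\le1$ are again
normalized. So is the compression $(S_W,T_W)$ to a finite-dimensional subspace $W\subset V$.

Covariance forms for which $S+\ov S$ and $T+\ov T$ are equivalent, i.e., dominate each other up to
constants, give a normalized pair on $V_S$. Nothing is lost in passing to $V_S$.
Indeed, the direct sum of the two GNS representations extends to $C(V_S,\sigma)$ by strong
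continuity and generates the same von Neumann algebra. Thus quasi-equivalence, disjointness and,
by Kaplansky's density theorem, the norm distance are unchanged. The same applies to shifts with
$\|m\|_S<\infty$.

The next criterion is due to \cite{PS}, \cite{Ar} (CAR) and \cite{AY} (CCR).
We need only its ``if'' part.

\begin{Theorem}[Quasi-Equivalence Criterion]\label{QE}
For a normalized pair, $\varphi_S$ and $\varphi_T$ are quasi-equivalent if and only if
$\|S^{1/2}-T^{1/2}\|_2<\infty$.
\end{Theorem}

The following inequalities are from \cite{PS} and \cite{AY1} respectively.

\begin{Theorem}[Square Root Inequalities]\label{SQ}
Let $A$ and $B$ be bounded operators on a Hilbert space.
\begin{enumerate}
\item If $A,B\ge0$, then $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$.
\item In general, $\||A|-|B|\|_2\le\sqrt2\,\|A-B\|_2$.
\end{enumerate}
\end{Theorem}

\section{Covariance Gauge}
Throughout this section and the next, $(S,T)$ is a normalized pair and $D=T-S$.
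For a finite rank operator $h$ on $V^\C$, put
\[
N(h)=\max\bigl\{\|h\|,\ \|S^{1/2}h\ov S^{1/2}\|_2,\ \|\ov S^{1/2}hS^{1/2}\|_2\bigr\},
\]
and define the \textbf{gauge} of the pair by
\[
\delta=\delta(S,T)=\sup\{|\tr(hD)|:\ N(h)\le1\}\in[0,\infty].
\]
It combines a trace norm with a weighted Hilbert--Schmidt norm, as does the convex program used for
product states in \cite{HMNW}. From $\|h\|\le N(h)\le\|h\|_2$ we get
\begin{equation}\label{between}
\|D\|_2\le\delta\le\|D\|_1 .
\end{equation}

A finite rank self-adjoint $h$ with $\ov h=\eps h$ is called a \textbf{Hamiltonian}.
We have $N(h)=N(h^*)=N(\ov h)$, and $\tr(\eps\ov hD)=\tr(hD)$ for self-adjoint $h$.
Hence $\delta$ is the supremum of $\tr(hD)$ over Hamiltonians with $N(h)\le1$.
Every finite rank operator is supported by $W^\C$ for some finite-dimensional $W\subset V$, so
\begin{equation}\label{local}
\delta(S,T)=\sup_W\delta(S_W,T_W).
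\end{equation}

\begin{Lemma}\label{trace}
For $1\le j\le n$, let $(S_j,T_j)$ be either $(S,T)$ or $(\ov S,\ov T)$.
If $\delta<\infty$, then every finite rank $h$ satisfies
\[
|\tr(hT_1\cdots hT_n)-\tr(hS_1\cdots hS_n)|\le\bigl((1+\delta)^n-1\bigr)N(h)^n.
\]
\end{Lemma}

\begin{proof}
Assume $N(h)=1$, write $T_j=S_j\pm D$ and expand. It suffices to bound each term having $r\ge1$
factors $D$ by $\delta^r$. For $r\ge2$ the term is at most $\|D\|_2^2\|D\|^{r-2}\le\delta^r$,
by \eqref{between}.

For $r=1$ the term is $\pm\tr(YD)$, where $Y=hR_1h\cdots R_{n-1}h$ and $R_j\in\{S,\ov S\}$.
Put $R_0=S$ and $R_n=\ov S$. Then $S^{1/2}Y\ov S^{1/2}$ is the product of the contractions
$R_{j-1}^{1/2}hR_j^{1/2}$, at least one of which is $S^{1/2}h\ov S^{1/2}$.
Thus its Hilbert--Schmidt norm is at most $1$. The same holds for $\ov S^{1/2}YS^{1/2}$.
So $N(Y)\le1$ and $|\tr(YD)|\le\delta$.
\end{proof}

We now evaluate the gauge. Let
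\[
\kappa=\kappa(S,T)=\sup\{\tr(kD):\ k=k^*\text{ of finite rank},\ \|k\|\le1,\ \|S^{1/2}k\|_2\le1\}.
\]

\begin{Lemma}\label{kappa}
We have $\kappa\le\delta\le3\kappa$.
\end{Lemma}

\begin{proof}
Each $k$ in the definition of $\kappa$ has $N(k)\le1$, which gives the first inequality.
Given a Hamiltonian $h$ with $N(h)\le1$, put $k=\ov Sh+h\ov S$. Then $\|k\|\le2$ and
$k+\eps\ov k=2h$, whence $\tr(kD)=\tr(hD)$. Since $\ov S=I-S$ commutes with $S$, each summand in
\[
S^{1/2}k=S^{1/2}h\ov S+S^{1/2}\ov Sh\ov S+S^{1/2}\ov ShS
\]
has Hilbert--Schmidt norm at most $1$. Therefore $\tr(hD)\le3\kappa$.
\end{proof}

For $\lambda\ge0$, put
\[
F(\lambda)=\|(S+\lambda D)^{[1/2]}-S^{1/2}\|_2 .
\]
Thus $F(1)$ is the quantity in Theorem~\ref{QE}.

\begin{Proposition}\label{formula}
For $\lambda>0$,
\begin{equation}\label{F}
\lambda\delta\le6F(\lambda)+9F(\lambda)^2,\qquad
F(\lambda)\le2\lambda\delta+\tfrac52\sqrt{\lambda\delta}.
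\end{equation}
Consequently, if $0\le\mu<\infty$, $\Delta=\delta+\mu$ and
$\Lambda=\sup\{\lambda\ge0:F(\lambda)+\lambda\mu\le1\}$, then
\begin{equation}\label{Lambda}
\frac1{10\Delta}\le\Lambda\le\frac{15}{\Delta},\qquad
\frac1{10(1+\Lambda)}\le\frac{\Delta}{1+\Delta}\le\frac{15}{1+\Lambda}.
\end{equation}
Here $\Delta/(1+\Delta)$ is read as $1$ when $\Delta=\infty$.
\end{Proposition}

\begin{proof}
Let $B\ge0$ and $E=E^*$, and let $P$ be the support of $(B+E)_-$. Then $0\le(B+E)_-\le-PEP$, so
\begin{equation}\label{neg}
\|(B+E)_-\|_r\le\|E\|_r\qquad(r=1,2).
\end{equation}

Suppose $F(\lambda)<\infty$. Put $Z=(S+\lambda D)^{[1/2]}$ and $Y=Z-S^{1/2}$.
From $S+\lambda D=Z^2-2Z_-^2$ we get
\[
\lambda D=S^{1/2}Y+YS^{1/2}+Y^2-2Z_-^2,
\]
and $\|Z_-\|_2\le\|Y\|_2=F(\lambda)$ by \eqref{neg}. Pairing with $k$ gives
$\lambda\kappa\le2F(\lambda)+3F(\lambda)^2$. The first inequality in \eqref{F} now follows from
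Lemma~\ref{kappa}.

Suppose next that $\delta<\infty$. By $k\mapsto(k,kS^{1/2})$, embed the self-adjoint finite rank
operators in the direct sum of the self-adjoint compact operators and the Hilbert--Schmidt
operators, with the maximum norm. The functional $k\mapsto\lambda\tr(kD)$ has norm
$\lambda\kappa\le\lambda\delta$ on this real subspace. The Hahn--Banach theorem provides $A=A^*$
and $X$ with
\[
\lambda D=A+S^{1/2}X+X^*S^{1/2},\qquad\|A\|_1+2\|X\|_2\le\lambda\delta.
\]
Thus $G=S+\lambda D$ equals $B+E$, where $B=|S^{1/2}+X|^2$ and $E=A-X^*X$.
By \eqref{neg}, $\|G_-\|_1\le\|E\|_1$ and $\|G_+-B\|_1\le2\|E\|_1$. Theorem~\ref{SQ} then gives
\begin{align*}
F(\lambda)&\le\|G_-^{1/2}\|_2+\|G_+^{1/2}-B^{1/2}\|_2+\|B^{1/2}-S^{1/2}\|_2\\
&\le(1+\sqrt2)\|E\|_1^{1/2}+\sqrt2\,\|X\|_2\\
&\le(1+\sqrt2)\|A\|_1^{1/2}+(1+2\sqrt2)\|X\|_2,
\end{align*}
which proves the second inequality in \eqref{F}.

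Finally, \eqref{F} shows that $F(\lambda)+\lambda\mu\le1$ implies $\lambda\Delta\le15$, and is
implied by $\lambda\Delta\le1/10$. This is the first half of \eqref{Lambda}, and the second half
follows from it.
\end{proof}

\section{Quadratic Observables}
Let $h$ be a Hamiltonian supported by $W^\C$, and let $x_1,\dots,x_d$ be an orthonormal basis of $W$.
In terms of matrix entries, define the symmetric element
\[
q_h=\frac12\sum_{j,k}h_{kj}\,x_jx_k .
\]
If $R$ is a covariance, then $\varphi_R(x_jx_k)=R_{jk}$. The transposes of $R$ and $h$ are $\ov R$
and $\eps h$.

In the CCR case $q_h$ is unbounded. In the direct sum of the GNS representations of $\varphi_S$ and
$\varphi_T$, let it act on the vectors on which all products of elements of $V$ are defined.
Counting pairings in the Wick formula gives $\|q_h^np\,\Omega_R\|\le c^{n+1}n!$ for $R=S,T$ and each
polynomial $p$, with $c$ independent of $n$. Hence $q_h$ is essentially self-adjoint by Nelson's
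analytic vector theorem \cite[Theorem X.39]{RS}. The commutant of the representation preserves the
domain and commutes with $q_h$ on it, so $e^{iuq_h}$ lies in the generated von Neumann algebra.
By Kaplansky's density theorem, we have in both the CAR and CCR cases
\begin{equation}\label{test}
|\varphi_S(e^{iuq_h})-\varphi_T(e^{iuq_h})|\le\|\varphi_S-\varphi_T\|\qquad(u\in\R).
\end{equation}

\begin{Lemma}\label{cumulant}
The $n$-th cumulant $c_n(R)$ of $q_h$ in the state $\varphi_R$ is a sum of $2^{n-1}(n-1)!$ terms
\[
\pm2^{-n}\tr(hR_1\cdots hR_n),\qquad R_j\in\{R,\ov R\},
\]
where the signs and the positions of the bars do not depend on $R$. The mean and the variance are
\[
c_1(R)=\tfrac12\tr(hR),\qquad c_2(R)=\tfrac12\tr(hRh\ov R)=\tfrac12\|R^{1/2}h\ov R^{1/2}\|_2^2 .
\]
\end{Lemma}

\begin{proof}
Expand $\varphi_R(q_h^n)$ by the Wick formula, viewing each factor $q_h$ as a vertex with two legs.
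A pairing of the legs splits the vertices into cycles, and its contribution is the product of the
contributions of these cycles. This is so in the CAR case too, because a permutation of vertices is
an even permutation of legs. By the relation between moments and cumulants, $c_n(R)$ is the sum over
the $2^{n-1}(n-1)!$ pairings with a single cycle. Going round the cycle, one meets $h$ or its
transpose at each vertex, and $R$ or its transpose on each edge. This gives the stated form.

The formula for $c_1$ is immediate. For $c_2$, the two pairings give
\[
\frac14\sum_{j,k,l,m}h_{kj}h_{ml}\bigl(\eps R_{jl}R_{km}+R_{jm}R_{kl}\bigr)=\frac12\tr(hRh\ov R).
\qedhere
\]
\end{proof}

\begin{Proposition}\label{lower}
We have $\displaystyle\|\varphi_S-\varphi_T\|\ge\frac17\,\frac{\delta}{1+\delta}$.
\end{Proposition}

\begin{proof}
By \eqref{local}, it suffices to prove this with $\delta$ replaced by $\delta(S_W,T_W)$, where
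$d=\dim W<\infty$. We denote this number by $\delta$ during the proof.
Choose a Hamiltonian $h$ on $W^\C$ with $N(h)\le1$ and $\tr(hD)=\delta$.
Lemmas~\ref{trace} and~\ref{cumulant} give $c_1(T)-c_1(S)=\delta/2$ and
\[
|c_n(T)-c_n(S)|\le\tfrac12(n-1)!\,\bigl((1+\delta)^n-1\bigr)\le\tfrac12\,n!\,\delta(1+\delta)^{n-1}.
\]
Also $|c_n(S)|\le d\,(n-1)!/2$. So both cumulant series converge for $|u|<1/(1+\delta)$.
The moment series, being their exponentials, converge there too and hence represent the
characteristic functions. For $u=1/(2+2\delta)$ we obtain
\[
\varphi_T(e^{iuq_h})=e^L\varphi_S(e^{iuq_h}),\qquad
L=\sum_{n\ge1}\frac{(iu)^n}{n!}\bigl(c_n(T)-c_n(S)\bigr).
\]
The first term of $L$ is $iu\delta/2$, and the $n$-th term has modulus at most $2^{1-n}u\delta/2$.
Only odd $n$ contribute to $\operatorname{Im}L$, and $\frac14+\frac1{16}+\dots=\frac13$.
With $\theta=\delta/(1+\delta)=2u\delta$, it follows that
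\[
\theta/6\le\operatorname{Im}L\le\theta/3 .
\]
Since $c_2(S)\le1/2$, we have $|\varphi_S(e^{iuq_h})|\ge1-u^2c_2(S)/2\ge15/16$.
Now \eqref{test} and $|e^L-1|\ge|\sin(\operatorname{Im}L)|$ yield
\[
\|\varphi_S-\varphi_T\|\ge\tfrac{15}{16}\sin(\theta/6)\ge\theta/7.\qedhere
\]
\end{proof}

For the opposite inequality we differentiate along the segment of covariances, as is done in
\cite{BMMTL} and \cite{BMEM}. The point is that the gradient obeys two bounds at once.

\begin{Lemma}\label{gradient}
Let $a$ be a self-adjoint element with $\|a\|\le1$. Assume that $a$ is an even polynomial in
elements of $V$ (CAR case) or a linear combination of the $e^{iy}$ (CCR case).
For $0\le t\le1$ and $R=S+tD$, there is a Hamiltonian $h$ such that
\[
\frac{d}{dt}\varphi_{S+tD}(a)=\frac12\tr(hD),\qquad\tr(hRh\ov R)\le2 .
\]
Moreover $\|h\|\le2$ in the CAR case, and $\|h\|\le(2+\sqrt2)\|(R+\ov R)^{-1}\|$ in the CCR case.
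\end{Lemma}

\begin{proof}
Compress to a finite-dimensional subspace $W$ containing the vectors that occur in $a$.
This does not increase $\|(R+\ov R)^{-1}\|$. Let $x_1,\dots,x_d$ be an orthonormal basis of $W$ and
write $\varphi=\varphi_R$. In each case we define $h$, bound its norm, and check the identity
\begin{equation}\label{parts}
\varphi(x_jx_ka)=R_{jk}\,\varphi(a)+(Rh\ov R)_{jk}.
\end{equation}

\emph{CAR case.}
For $x\in W$, let $\partial_x$ be the graded derivation given by $\partial_xb=xb-(-1)^{\deg b}bx$ on
homogeneous $b$. Write $\partial_j=\partial_{x_j}$ and put
\[
h_{kj}=\varphi(\partial_k\partial_ja).
\]
The $\partial_j$ anticommute and $\partial_k\partial_ja$ is skew-adjoint. Thus $h$ is antisymmetric
and purely imaginary, i.e., a Hamiltonian. Its norm can be computed on pairs of real unit vectors.
A unit vector $x$ has C*-norm $1/\sqrt2$, so $\|\partial_xb\|\le\sqrt2\,\|b\|$ and $\|h\|\le2$.

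Differentiating the Wick formula for a monomial selects one of the pairs, which gives
\[
\frac{d}{dt}\varphi_{S+tD}(a)=\frac12\sum_{j,k}D_{jk}\,\varphi(\partial_k\partial_ja)=\frac12\tr(hD).
\]
The Wick formula also reads $\varphi(x_jb)=\sum_lR_{jl}\varphi(\partial_lb)$. Using it twice, we get
\[
\varphi(x_jx_ka)=R_{jk}\varphi(a)-\sum_{l,m}R_{jl}R_{km}h_{ml},
\]
which is \eqref{parts}.

\emph{CCR case.}
If $a=\sum_yc_ye^{iy}$, put
\[
h_{jk}=-\sum_yc_y\,y_jy_k\,\varphi(e^{iy}),
\]
where $y_j$ are the coordinates of $y$. This matrix is symmetric, and real because $a=a^*$.
The formula for the derivative follows from $\varphi(e^{iy})=e^{-(y,Ry)/2}$.
Differentiating $\varphi(e^{iux_j}e^{ivx_k}e^{iy})$ at $u=v=0$ gives
\[
\varphi(x_jx_ke^{iy})=\bigl(R_{jk}-(Ry)_j(Ry)_k\bigr)\varphi(e^{iy}),
\]
which is \eqref{parts}.

Put $\Sigma=R+\ov R$. For $x\in W$, let $w=\varphi(x^2)=(x,\Sigma x)/2$.
Differentiating $e^{iux}e^{iy}e^{iux}=e^{i(2ux+y)}$ twice under $\varphi$ at $u=0$, we find
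\[
(\Sigma x,h\Sigma x)=\varphi\bigl((x^2-w)a\bigr)+\varphi\bigl(a(x^2-w)\bigr)
+2\bigl(\varphi(xax)-w\varphi(a)\bigr).
\]
Since $\varphi((x^2-w)^2)=2w^2$, the right side has modulus at most
$(2\sqrt2+4)w=(2+\sqrt2)(x,\Sigma x)$. Hence $\|h\|\le(2+\sqrt2)\|\Sigma^{-1}\|$.

In both cases, \eqref{parts} and Lemma~\ref{cumulant} show that
\[
\varphi\bigl((q_h-c_1(R))a\bigr)=\tfrac12\tr(hRh\ov R)=c_2(R).
\]
By the Schwarz inequality the left side is at most $c_2(R)^{1/2}$. Thus $c_2(R)\le1$.
\end{proof}

\begin{Proposition}\label{upper}
If $\delta\le1/5$, then $\|\varphi_S-\varphi_T\|\le\delta$ in the CAR case and
$\|\varphi_S-\varphi_T\|\le3\delta$ in the CCR case.
\end{Proposition}

\begin{proof}
The functional $\varphi_S-\varphi_T$ is hermitian, and even in the CAR case. So its norm is the
supremum of its values on the elements $a$ of Lemma~\ref{gradient}.
Let $R$ and $h$ be as in that lemma. Applying Lemma~\ref{trace} with $n=2$ to the pair $(S,R)$,
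whose gauge is $t\delta\le1/5$, we get
\[
\tr(hSh\ov S)\le2+\tfrac{11}{25}N(h)^2 .
\]
Since $N(h)^2=\max\{\|h\|^2,\tr(hSh\ov S)\}$, this implies $N(h)\le\max\{\|h\|,2\}$.

In the CAR case, therefore, $N(h)\le2$. In the CCR case $R+\ov R=I+2tD\ge3/5$ by \eqref{between},
so $N(h)\le\frac53(2+\sqrt2)<6$. It remains to integrate
$|\frac{d}{dt}\varphi_{S+tD}(a)|\le\delta N(h)/2$ over $0\le t\le1$.
\end{proof}

\begin{Proposition}\label{alternative}
The states $\varphi_S$ and $\varphi_T$ are quasi-equivalent if $\delta<\infty$ and disjoint if
$\delta=\infty$.
\end{Proposition}

\begin{proof}
If $\delta<\infty$, then $F(1)<\infty$ by \eqref{F}, and Theorem~\ref{QE} applies.

Suppose $\delta=\infty$. By \eqref{local} and Lemma~\ref{kappa}, there are finite-dimensional
subspaces $W_n$ with $\kappa_n=\kappa(S_{W_n},T_{W_n})\to\infty$. Let $k_n$ attain $\kappa_n$.
Then $k_n^2$ satisfies the same constraints as $k_n$, so
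\[
\|T^{1/2}k_n\|_2^2=\|S^{1/2}k_n\|_2^2+\tr(k_n^2D)\le1+\kappa_n .
\]
The Hamiltonians $h_n=(k_n+\eps\ov{k_n})/\kappa_n$ therefore satisfy
\[
\tr(h_nD)=2,\qquad N(h_n)\le\frac2{\kappa_n},\qquad
\|T^{1/2}h_n\ov T^{1/2}\|_2\le\frac{2\|T\|^{1/2}\sqrt{1+\kappa_n}}{\kappa_n}.
\]
Put $r_n=q_{h_n}-\varphi_S(q_{h_n})$. In the state $\varphi_T$ it has mean $1$ and variance tending
to $0$, whence $r_n\Omega_T\to\Omega_T$.

Next fix a monomial $p$ and expand $\varphi_S(p^*r_n^2p)$ by the Wick formula. The pairings in which
a vertex $q_{h_n}$ is paired with itself are cancelled by the centering. Those joining the two
vertices twice contribute $\frac12\tr(h_nSh_n\ov S)\,\varphi_S(p^*p)$. In all other pairings, each
$h_n$ occurs in a factor $(y,S_1h_nS_2y')$ or $(y,S_1h_nS_2h_nS_3y')$, where $y,y'$ are vectors
occurring in $p$ and $S_j\in\{S,\ov S\}$. Thus $\varphi_S(p^*r_n^2p)=O(N(h_n)^2)$ and
$r_np\,\Omega_S\to0$.

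Let $J$ intertwine the GNS representation of $\varphi_T$ with that of $\varphi_S$. It intertwines
the elements of $V$ as well, so
\[
(r_np\,\Omega_S|J\Omega_T)=(p\,\Omega_S|Jr_n\Omega_T).
\]
In the limit we get $(p\,\Omega_S|J\Omega_T)=0$ for every $p$. Hence $J\Omega_T=0$ and $J=0$.
\end{proof}

\section{CAR Dichotomy}

\begin{Theorem}[Dichotomy]\label{CAR}
Let $S$ and $T$ be covariance operators for a CAR algebra, with gauge $\delta$, and let
\[
\Lambda=\sup\{\lambda\ge0:\ \|(S+\lambda(T-S))^{[1/2]}-S^{1/2}\|_2\le1\}.
\]
Then $\varphi_S$ and $\varphi_T$ are quasi-equivalent if $\Lambda>0$ and disjoint if $\Lambda=0$.
In either case,
\[
\frac1{70(1+\Lambda)}\le\frac17\,\frac{\delta}{1+\delta}\le\|\varphi_S-\varphi_T\|
\le12\,\frac{\delta}{1+\delta}\le\frac{180}{1+\Lambda}.
\]
\end{Theorem}

\begin{proof}
By \eqref{Lambda} with $\mu=0$, we have $\Lambda>0$ exactly when $\delta<\infty$. So the alternative
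is Proposition~\ref{alternative}. The outer inequalities come from \eqref{Lambda}, and the second
one is Proposition~\ref{lower}. The third follows from Proposition~\ref{upper} if $\delta\le1/5$.
Otherwise $12\delta/(1+\delta)\ge2$.
\end{proof}

\begin{Example}
Consider a single mode, with occupation probabilities $s$ and $t$, so that
$\|\varphi_S-\varphi_T\|=2|s-t|$. For $0<\eta<1/2$, take $(s,t)=(0,\eta^2)$ or
$(s,t)=(\frac12,\frac12+\eta)$. Both pairs have $\|S^{1/2}-T^{1/2}\|_2\asymp\eta$ and
$1-(\varphi_S^{1/2}|\varphi_T^{1/2})\asymp\eta^2$, yet their distances are $2\eta^2$ and $2\eta$.
Thus the size of neither quantity determines that of the distance.
The first pair has $\delta=2\eta^2$, so the CAR constant $1$ in Proposition~\ref{upper} is optimal.
\end{Example}

\begin{Remark}
Up to an additive constant, $q_h$ is a linear combination of commuting occupation numbers.
The proof of Proposition~\ref{lower} thus shows that measuring occupation numbers in a suitable
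basis distinguishes $\varphi_S$ from $\varphi_T$ with a fixed fraction of the best possible bias.
\end{Remark}

\section{CCR Dichotomy}
We first deal with shifts and with inequivalent inner products. The two lemmas below are quantum
versions of standard facts on Gaussian measures (cf.~\cite{Y2}). We include their short proofs.

\begin{Lemma}\label{shift}
Let $\mu=\|\ell\|_S<\infty$, and let $x\in V_S$ be the vector with $\ell=(S+\ov S)(x,\cdot)$.
Then $\varphi_{S,\ell}$ is the vector state of $e^{-\mu^2/2}e^x\Omega_S$. It is quasi-equivalent to
$\varphi_S$, and $\|\varphi_{S,\ell}-\varphi_S\|\le\sqrt2\,\mu$.
\end{Lemma}

\begin{proof}
The spectral measure of $x$ at $\Omega_S$ is Gaussian with variance $\mu^2/2$, so
$u\mapsto e^{ux}\Omega_S$ is entire. Continuing the identity
\[
\varphi_S(e^{iux}e^{iy}e^{iux})=e^{-u^2\mu^2-u\ell(y)}\varphi_S(e^{iy})
\]
to $u=-i$ proves the first claim. In particular $\varphi_{S,\ell}$ is normal in the GNS
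representation of $\varphi_S$. Replacing $\ell$ by $-\ell$ and composing with $\alpha_\ell$ gives the
converse. The two unit vectors have inner product $e^{-\mu^2/4}$, so the distance is at most
$2(1-e^{-\mu^2/2})^{1/2}\le\sqrt2\,\mu$.
\end{proof}

\begin{Lemma}\label{rough}
If $S+\ov S$ and $T+\ov T$ are not equivalent, or if $\|m-m'\|_S=\infty$, then $\varphi_{S,m}$ and
$\varphi_{T,m'}$ are disjoint.
\end{Lemma}

\begin{proof}
If the forms are inequivalent, we may assume by symmetry that $T+\ov T$ is not dominated by
$S+\ov S$. After a translation we may also assume $m=0$. Whenever $y_j\in V$ and $S(y_j,y_j)\to0$,
we have $e^{iy_j}\to1$ strongly in the GNS representation of $\varphi_S$.

For inequivalent forms, choose such $y_j$ with $T(y_j,y_j)\to\infty$. Then $e^{iy_j}\to0$ weakly in
the GNS representation of $\varphi_{T,m'}$. For equivalent forms and $\|m'\|_S=\infty$, choose such
$y_j$ with $m'(y_j)=\pi$. Then $e^{iy_j}\to-1$ in that representation.
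In both cases there is no non-zero intertwiner.
\end{proof}

Given coherent states $\varphi_{S,m}$ and $\varphi_{T,m'}$, put $\mu=\|m-m'\|_S$. In the situation of
Lemma~\ref{rough}, set $\Delta=\infty$ and $\Lambda=0$. Otherwise regard $(S,T)$ as a normalized pair
on $V_S$, and set $\Delta=\delta(S,T)+\mu$ and
\[
\Lambda=\sup\{\lambda\ge0:\ \|(S+\lambda(T-S))^{[1/2]}-S^{1/2}\|_2+\lambda\mu\le1\}.
\]

\begin{Theorem}[Dichotomy]\label{CCR}
Let $\varphi=\varphi_{S,m}$ and $\psi=\varphi_{T,m'}$ be coherent states of $C(V,\sigma)$, where
$\sigma$ is an arbitrary alternating form. Then $\varphi$ and $\psi$ are quasi-equivalent if
$\Lambda>0$ and disjoint if $\Lambda=0$. In either case,
\[
\frac1{250(1+\Lambda)}\le\frac1{25}\,\frac{\Delta}{1+\Delta}\le\|\varphi-\psi\|
\le12\,\frac{\Delta}{1+\Delta}\le\frac{180}{1+\Lambda}.
\]
\end{Theorem}

\begin{proof}
In the situation of Lemma~\ref{rough}, the states are disjoint and $\|\varphi-\psi\|=2$, so all
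assertions hold. Otherwise, translating and passing to $V_S$, we may assume that $(S,T)$ is
normalized, $\varphi=\varphi_S$ and $\psi=\varphi_{T,\ell}$ with $\|\ell\|_S=\mu<\infty$.
By Lemma~\ref{shift}, $\psi$ is quasi-equivalent to $\varphi_T$. The alternative then follows from
Proposition~\ref{alternative} and \eqref{Lambda}, which also gives the outer inequalities.

Write $d=\|\varphi-\psi\|$ and $d_0=\|\varphi_S-\varphi_T\|=\|\varphi_{S,\ell}-\psi\|$.
By Lemma~\ref{shift}, $|d-d_0|\le\sqrt2\,\mu$. If $\Delta\le1/5$, Proposition~\ref{upper} gives
$d\le3\Delta\le12\Delta/(1+\Delta)$. If $\Delta\ge1/5$, the upper bound follows from $d\le2$.

For the lower bound, choose $y$ in the unit ball of $V_S$ with $\ell(y)=\min\{\mu,1\}$. Then
\[
d\ge\bigl|e^{-T(y,y)/2}-e^{-i\ell(y)}e^{-S(y,y)/2}\bigr|\ge e^{-1/4}\sin\ell(y)
\ge\tfrac58\min\{\mu,1\}.
\]
This settles the case $\mu\ge1$. If $\mu<1$, then $\mu\le8d/5$, and Proposition~\ref{lower} yields
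\[
\frac{\Delta}{1+\Delta}\le\frac{\delta}{1+\delta}+\mu\le7(d+\sqrt2\,\mu)+\mu\le25d.\qedhere
\]
\end{proof}

Adding the transition probability, for which explicit formulas are given in \cite{Ar}, \cite{Y1}
and \cite{Y2}, we get one estimate that is accurate both near distance $0$ and near distance $2$.

\begin{Corollary}
For any two quasi-free states of a CAR algebra, or coherent states of a CCR algebra,
\[
-\log\Bigl(1-\frac12\|\varphi-\psi\|\Bigr)\asymp\frac1{1+\Lambda}-\log(\varphi^{1/2}|\psi^{1/2}).
\]
\end{Corollary}

\begin{proof}
With $b=\|\varphi-\psi\|/2$, \eqref{tp} gives $\tau^2/(1+b)\le1-b\le\tau$. Hence
\[
\max\{b,-\log\tau\}\le-\log(1-b)\le b-2\log\tau,
\]
and $b\asymp1/(1+\Lambda)$ by Theorems~\ref{CAR} and~\ref{CCR}.
\end{proof}

\begin{Remark}
Taking $n$ copies of the states multiplies $F$ and $\mu$ by $\sqrt n$. Thus, uniformly in $n$, the
distance between the $n$-fold products is comparable to $1/(1+\Lambda_n)$, where $\Lambda_n$ is
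defined like $\Lambda$ with the level $1$ replaced by $1/\sqrt n$.
\end{Remark}

\begin{Remark}
We have not determined the best constants in Theorems~\ref{CAR} and~\ref{CCR}.
A simple exact formula is not to be expected. Computing the distance is $\#\mathsf P$-hard already
for products of diagonal qubit states (see \cite{HMNW}), which are quasi-free states of CAR algebras.
\end{Remark}

\section{Dichotomy on Subalgebras}
Quasi-free states need not be faithful, and the dichotomy does not pass to subalgebras in general.
It fails on the even part of a CAR algebra \cite[Remark 2]{MY}. For $C=C(V,\sigma)$, translation
invariance turns out to be enough.

Extend the translations to the enveloping von Neumann algebra $C^{**}$. Let $M\subset C^{**}$ be a
unital von Neumann subalgebra with $\alpha_m(M)=M$ for all $m$, and let $Z$ be its center.
For a coherent state $\varphi$ with covariance $S$, let $z_\varphi$ be the support of $\varphi|_Z$,
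i.e., the central support of $\varphi|_M$. Put $H_\varphi=\{\ell:\|\ell\|_S<\infty\}$.

\begin{Lemma}\label{minimal}
The projection $z_\varphi$ is minimal among the non-zero projections of $Z$ fixed by all
$\alpha_\ell$ with $\ell\in H_\varphi$.
\end{Lemma}

\begin{proof}
Since translations commute, we may assume $\varphi=\varphi_S$. Let $\ell\in H_\varphi$.
By Lemma~\ref{shift},
\[
\varphi\circ\alpha_{u\ell}|_Z=\sum_{k\ge0}u^k\nu_k\qquad(u\in\R)
\]
is a power series in the predual of $Z$ with infinite radius of convergence.
Put $\nu=\sum_k|\nu_k|$, identify the reduction of $Z$ to the support of $\nu$ with $L^\infty(\nu)$,
and let $f_k=d\nu_k/d\nu$. At $\nu$-almost every point, $u\mapsto\sum_ku^kf_k$ is an entire function,
and it is non-zero because $\sum_k|f_k|=1$. By Fubini's theorem, for almost every real $u$, the
support $\alpha_{-u\ell}(z_\varphi)$ of $\varphi\circ\alpha_{u\ell}|_Z$ equals the support of $\nu$.
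Choosing $u$ so that both $u$ and $u+1$ have this property, we get
$\alpha_\ell(z_\varphi)=z_\varphi$.

For minimality, it suffices to show that $\varphi(z)\in\{0,1\}$ for every projection $z\in C^{**}$
fixed by $H_\varphi$. Conjugation by $e^{iy}$ is the translation by $-\sigma(y,\cdot)\in H_\varphi$,
so $z$ is central in $C^{**}$. Lemma~\ref{shift} then gives, for $x\in V$ and $u\in\R$,
\[
(z\Omega_S|e^{2ux}\Omega_S)=(e^{ux}\Omega_S|ze^{ux}\Omega_S)=\varphi(z)(\Omega_S|e^{2ux}\Omega_S).
\]
Continuing to $u=i/2$, we see that $z\Omega_S-\varphi(z)\Omega_S$ is orthogonal to every
$e^{ix}\Omega_S$. Thus $\varphi(z)$ is an eigenvalue of a projection.
\end{proof}

\begin{Theorem}[Dichotomy]\label{SUB}
For coherent states $\varphi$ and $\psi$ of $C(V,\sigma)$, the projections $z_\varphi$ and $z_\psi$
are equal or orthogonal. In particular, for any additive subgroup $\Gamma\subset V$, the restrictions
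of $\varphi$ and $\psi$ to the C*-algebra generated by $\{e^{ix}\}_{x\in\Gamma}$ are quasi-equivalent
or disjoint.
\end{Theorem}

\begin{proof}
By Lemma~\ref{minimal}, every translate of $z_\psi$ is minimal among the projections of $Z$ fixed by
$H_\psi$. So any two translates are equal or orthogonal.

Suppose $z_\varphi z_\psi\ne0$, so that $\varphi(z_\psi)>0$, and let $\ell\in H_\varphi$.
By Lemma~\ref{shift}, there is $\eta>0$ such that $\varphi(\alpha_{u\ell}(z_\psi))>\varphi(z_\psi)/2$
for $|u|\le\eta$. Hence only finitely many of these translates, say $n$, are distinct.
For $|u|\le\eta/n$, two of the projections $\alpha_{ju\ell}(z_\psi)$ with $0\le j\le n$ coincide,
so $\alpha_{n!\,u\ell}$ fixes $z_\psi$. The stabilizer of $z_\psi$ in this one-parameter group thus
contains an interval and is all of $\R$.

Therefore $z_\psi$ is fixed by $H_\varphi$, and Lemma~\ref{minimal} gives $z_\varphi\le z_\psi$.
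By symmetry they are equal. For the last assertion, take $M=B^{**}\subset C^{**}$, where $B$ is the
C*-algebra generated by $\{e^{ix}\}_{x\in\Gamma}$.
\end{proof}

\begin{Remark}
For $\sigma=0$, the last assertion concerns Gaussian measures on the compact group dual to $\Gamma$.
The dichotomy for Gaussian measures on abelian groups is due to Fel'dman \cite{Fe} in finite
dimensions, and appears in \cite[Theorem 16.1]{Z} for second countable locally compact abelian
groups. Deriving a dichotomy from ergodic actions of connected groups is an idea of \cite{Ok} and
\cite{HO}. The additional step in the noncommutative case is the invariance of $z_\varphi$ in
Lemma~\ref{minimal}. We have no analogue of the norm estimate on these subalgebras.
\end{Remark}

\end{document}
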